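\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A weighted greedy algorithm for $B_h[g]$ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short greedy construction, for all $h\ge 2$ and $g\ge 1$, of an infinite $B_h[g]$ sequence with $a_n\le 2n^{h+(h-1)/g}$ for all large $n$. Cilleruelo stated the bound $2gn^{h+(h-1)/g}$, for all $n$ and for another algorithm, but his argument has a gap when $h\ge 3$ and $g\ge 2$. We prove his theorem as stated when $h=2$ or $g=1$, and with one extra condition in the algorithm when $h=3$.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $h\ge 2$ and $g\ge 1$. For a set $B$ of positive integers, let $r_B(y)$ count the multisets of $h$ elements of $B$ with sum $y$. We call $B$ a $B_h[g]$ set if $r_B(y)\le g$ for every $y$, and a $B_h$ set if this holds with $g=1$. Throughout the paper,
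$$\delta=(h-1)/g,\qquad \alpha=h+\delta .$$

The $n$-th smallest element of a $B_h[g]$ set is $\gg n^h$, while the classic greedy algorithm gives a $B_h$ sequence with $a_n\le 2n^{2h-1}$. To take advantage of a larger $g$, Cilleruelo \cite{Ci} proposed to control also the numbers
$$R_s(B)=|\{y:\ r_B(y)\ge s\}|.$$
He calls a $B_h[g]$ set $B$ with $n$ elements \emph{strong} if $R_s(B)\le n^{h-(s-1)\delta}$ for $1\le s\le g$, and he states the following result.

\medskip
\noindent{\bf Theorem A} (stated in \cite{Ci}){\bf .} {\it Start from $a_1=1$, and always adjoin the least new positive integer that keeps the set a strong $B_h[g]$ set. Then the process never stops, and $a_n\le 2gn^{\alpha}$ for every $n$.}
\medskip

The argument in \cite{Ci} (we refer to the arXiv version) takes for granted that a new element raises each $r_B(y)$ by at most one. This is true for $h=2$, and for $g=1$ the algorithm is the classic one. In general it is false. In Section \ref{strong} we show that the inductive step itself fails: there is a strong set that has no strong extension. We have not found a correction in the literature.

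We prove two theorems, which are independent of each other. In both, each candidate $m$ receives one number, its cost, and a single double count bounds the sum of the costs. This replaces the separate estimates for the families of forbidden values in \cite{Ci}.
\begin{itemize}
\item[i)] Theorem \ref{main} covers all $h$ and $g$. The rule ``take the least $m$ of cost less than $1$'' gives a $B_h[g]$ sequence with $a_n\le 2n^\alpha$ for $n\ge n_0(h,g)$.
\item[ii)] Theorem \ref{exact} gives $a_n\le (g+1)n^\alpha$ for every $n$, provided that $g(h-3)\le h-1$. It contains Theorem A for $h=2$ and for $g=1$. For $h=3$ it repairs the algorithm by asking that the set be also a $B_2$ set.
\end{itemize}
These results fall short of Theorem A in two respects. When $h\ge 3$ and $g\ge 2$ we change the algorithm, and we do not know whether the statement about the original one is true. When $g(h-3)>h-1$, which requires $h\ge 4$, our bound has the better constant $2$ but omits finitely many terms.

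The table compares the exponents $\theta$ in bounds $a_n\ll n^{\theta}$ for $g\ge 2$. Smaller exponents are known for $g=1$ \cite{Ru,Ci4}.
$$\begin{array}{|c|l|l|}\hline
h=2& 2+2/g+o(1)&\text{Random sets \cite{ER}}\\ \hline
h=2& 2+1/g+o(1)&\text{Random sets and alteration \cite{Ci3}}\\ \hline
h=2& 2+1/g&\text{Strong sets \cite{Ci}; random sets \cite{Pl}}\\ \hline
h\ge 2& h+O(2^hh(h!)^2/g)&\text{Random sets and sunflowers \cite{CKRV}}\\ \hline
h\ge 2& h+(h-1)/g&\text{Weighted greedy algorithm, Theorem \ref{main}}\\ \hline
\end{array}$$

The idea of rationing the coincidences of fewer than $g+1$ sums is Cilleruelo's, as are the factor $n^{\delta}$ between consecutive levels and the averaging over $m$. Merging many constraints into one weighted sum is a standard device, which goes back to Erd\H os and Selfridge \cite{ES}. Measuring a linear system by its rank and its number of variables is also standard, see \cite{RR}. Gu \cite{Gu} sorts overlapping representations by their number of variables in a random construction of finite $B_h[g]$ codes.

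\section{A weighted greedy algorithm}
An \emph{$h$-sum} is a linear form $x_{i_1}+\dots+x_{i_h}$ in the variables $x_1,x_2,\dots$, with repetitions allowed. For a set $S$ of $h$-sums, let $D(S)$ be the rational span of the differences $u-v$ with $u,v\in S$. The forms of $D(S)$ all vanish at a point exactly when the members of $S$ take a common value there. For a space $W$ of linear forms, let $W_j$ consist of the forms of $W$ that involve only $x_1,\dots,x_j$.

\begin{defn}
A system is a space $W=D(S)_j$ with $1\le |S|\le g+1$ and $j\ge 1$. It is plain if $W=D(S)$, where $|S|\ge 2$ and the $h|S|$ summands in $S$ are all different variables. If $W$ has dimension $d$ and its forms involve $t$ variables in total, we put
$$e(W)=\begin{cases}1+\alpha d-t&\text{if $W$ is plain,}\\ 1+(\alpha-1/g)d-t&\text{otherwise.}\end{cases}$$
\end{defn}

In particular $e(\{0\})=1$. Up to renaming the variables there are finitely many systems, so any given set of variables is the set of variables of $O(1)$ systems. Implied constants in this section depend only on $h$ and $g$.

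\begin{lem}\label{cover}
If $S$ consists of $g+1$ distinct $h$-sums, then $e(D(S))\ge 0$.
\end{lem}
\begin{proof}
Let $d=\dim D(S)\le g$, and suppose that $S$ involves $t$ variables. Then $t\le h(g+1)=\alpha g+1$, and in case of equality $D(S)$ is plain with $e(D(S))=0$. Otherwise it is enough to prove that $t\le \alpha d$, which is clear if $d=g$.

Let $d<g$, and take a smallest $T\subset S$ that involves all $t$ variables. Each member of $T$ has a private variable, absent from the other members, so $T$ is linearly independent. The span of $S$ has dimension $d+1$. If $|T|=d+1$, pick $u\in S\setminus T$ and write $u=\sum_{v\in T}\lambda_vv$. Adding up coefficients gives $\sum\lambda_v=1$, and the private variables give $\lambda_v\ge 0$. As $u\notin T$, at least two $\lambda_v$ are positive. Then $u$ involves all the variables of two members of $T$ and could replace both, a contradiction. Hence $|T|\le d$ and $t\le hd\le\alpha d$.
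\end{proof}

\begin{thm}\label{main}
Let $a_1=1$. For $n\ge 2$, define the cost of a positive integer $m$ by
$$c_n(m)=\sum_W n^{e(W)},$$
where $W$ runs over the systems with last variable $x_n$ that vanish at $(a_1,\dots,a_{n-1},m)$. Let $a_n$ be the least $m$ with $c_n(m)<1$. Then the $a_n$ are distinct, they form a $B_h[g]$ sequence, and
$$a_n\le \left(\frac{1+1/h!}{(h-1)!}+O(n^{-1/g})\right)n^{h+(h-1)/g}.$$
In particular, $a_n\le 2n^{h+(h-1)/g}$ for all large $n$.
\end{thm}
\begin{proof}
Suppose that $a_1,\dots,a_{n-1}$ have been chosen, and let $\mathcal V$ be the set of nonzero systems in $x_1,\dots,x_{n-1}$ that vanish there. The coefficients of each form in a system add up to zero, so the last variable of any $V\in\mathcal V$ is some $x_j$ with $j\ge 2$. Since $j^{e(V)}\le c_j(a_j)<1$, we have $e(V)<0$. Therefore
\begin{equation}\label{old}
\sum_{V\in\mathcal V}n^{e(V)}\le \sum_{j=2}^{n-1}c_j(a_j)\le n.
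\end{equation}

We now bound $\sum_m c_n(m)$. A system $W$ with last variable $x_n$ vanishes for at most one $m$. If it does, then $V=W_{n-1}$ lies in $\mathcal V$ or is zero, and $\dim V=\dim W-1$. There are three kinds of $W$.
\begin{itemize}
\item[i)] \emph{$W$ is plain of dimension $1$.} There are at most $\binom n{h-1}\binom nh$ such systems, and $e(W)=1+\alpha-2h$. They contribute at most $n^\alpha/(h!\,(h-1)!)$.

\item[ii)] \emph{$W=D(S)$ is plain of larger dimension.} If $u$ is the member of $S$ that contains $x_n$, then $V=D(S\setminus\{u\})$ is plain and $e(W)=e(V)+\delta$. The space $V$ determines $S\setminus\{u\}$, because two of its variables belong to the same $h$-sum exactly when their coefficients agree in every form of $V$. There are at most $\binom n{h-1}$ choices for $u$. By \eqref{old}, these systems contribute at most $n^\alpha/(h-1)!$.

\item[iii)] \emph{$W$ is not plain.} Suppose that $W$ has $k$ variables besides $x_n$ and those of $V$, so that $0\le k<h(g+1)$. Given $V$ and $k$, there are $O(n^k)$ choices for $W$, and
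$$e(W)\le e(V)+\alpha-1/g-1-k.$$
By \eqref{old} and $e(\{0\})=1$, these systems contribute $O(n^{\alpha-1/g})$.
\end{itemize}
Each rejected $m$ costs at least $1$. Thus $a_n$ exists and $a_n\le 1+\sum_m c_n(m)$, which gives the stated bound.

Finally, we have seen that a nonzero system that vanishes on the sequence has $e<0$. By Lemma \ref{cover}, no $g+1$ distinct $h$-sums take the same value. Also $a_i\ne a_j$ for $i\ne j$, because $e(D(\{hx_i,hx_j\}))=\alpha-1/g-1\ge 0$.
\end{proof}

\section{The algorithm with strong $B_h[g]$ sets}\label{strong}
If $B\cup\{m\}$ is a $B_{h-1}$ set, then its sums of $h$ elements that contain $m$ are all different. This is the property that \cite{Ci} needs, and we can afford to impose it when $2h-3\le\alpha$, that is, when $g(h-3)\le h-1$. If $h=2$ or $g=1$, every $B_h[g]$ set is a $B_{h-1}$ set, and the next algorithm is exactly that of Theorem A.

\begin{thm}\label{exact}
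Suppose that $g(h-3)\le h-1$. Start from $a_1=1$, and always adjoin the least new positive integer that keeps the set both a strong $B_h[g]$ set and a $B_{h-1}$ set. Then the process never stops, and $a_n\le (g+1)n^{h+(h-1)/g}$ for every $n$.
\end{thm}
\begin{proof}
Let $n\ge 2$, $B=\{a_1,\dots,a_{n-1}\}$ and $\beta_s=h-(s-1)\delta$. Put $w(y)=n^{(r_B(y)-g)\delta}$ if $r_B(y)\ge 1$, and $w(y)=0$ otherwise. Define
$$c(m)=\sum_u w\big(u(a_1,\dots,a_{n-1},m)\big),$$
where $u$ runs over the $h$-sums in $x_1,\dots,x_n$ that contain $x_n$. There are at most $n^{h-1}$ of them, and each is injective as a function of $m$. Hence
$$\sum_m c(m)\le n^{h-1}\sum_y w(y)\le n^{h-1}\sum_{s=1}^g n^{\beta_s+(s-g)\delta}=gn^\alpha .$$

As $B$ is a $B_{h-1}$ set, two distinct $(h-1)$-sums can agree at $(a_1,\dots,a_{n-1},m)$ only if their coefficients of $x_n$ differ, and then for only one $m$. This excludes at most $n^{h-2}(n^{h-1}-1)\le n^\alpha-1$ values of $m$, among them the elements of $B$. So some positive $m\le (g+1)n^\alpha$ is not excluded and has $c(m)<1$.

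For this $m$, the set $B\cup\{m\}$ is a $B_{h-1}$ set, so each integer gains at most one representation. Since $c(m)<1$, for $2\le s\le g+1$ fewer than $n^{(g+1-s)\delta}=n^{\beta_s-1}$ integers pass from $s-1$ to $s$ representations. For $s=g+1$ this means none, and for $2\le s\le g$ it gives
$$R_s(B\cup\{m\})\le (n-1)^{\beta_s}+n^{\beta_s-1}\le n^{\beta_s}.$$
The bound for $s=1$ is trivial. Thus $B\cup\{m\}$ is strong and $a_n\le m$.
\end{proof}

We finish with two examples that show what goes wrong without the $B_{h-1}$ condition. The proofs above do not depend on them.

\medskip
\noindent{\bf Example 1.} For $h=3$ and $g=2$, the algorithm of Theorem A begins with $B=\{1,2,3\}$, and $R_2(B)=3$. If $m\ge 8$, no sum of three elements that contains $m$ lies in $B+B+B$. Inequality (2.2) of \cite{Ci} then asserts that $R_2(B\cup\{m\})\le 3$. But $m+1+3=m+2+2$ is a fourth integer with two representations.

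\medskip
\noindent{\bf Example 2.} Let $h=g=5$ and $L=100$. Let $B$ be the union of the five triples
$$\{L^{2i-1},\ L^{2i},\ L^{11}-L^{2i-1}-L^{2i}\},\qquad 1\le i\le 5,$$
each with sum $L^{11}$. Comparing coefficients of the powers of $L$ shows that two different representations of an integer differ by the exchange of one whole triple for another. So $r_B(y)=5$ on $L^{11}+B+B$, and $r_B(y)\le 1$ elsewhere. Since $|B+B|\le 120<15^{9/5}$, the set $B$ is strong.

Now let $B'\supset B$ be a $B_5[5]$ set with $n$ elements. Each pair $b\le b'$ in $B'$ gives five representations of $L^{11}+b+b'$, whose common part is that pair. Two different pairs with the same sum would therefore give more than five. Hence $R_5(B')\ge\binom{n+1}2$, which exceeds $n^{9/5}$ for $n\ge 32$. So every strong set containing $B$ has fewer than $32$ elements, and a largest one has no strong extension.

The algorithm of Theorem A need not reach such a set, so this does not disprove that statement. It shows that a proof for all $h$ and $g$ would have to use more about the current set than the fact that it is strong.

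\end{document}
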